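\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bt}{\boxtimes}

\title{{\bf One-point functions, the Verlinde conjecture and
modular tensor categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple, self-contragredient, rational and $C_2$-cofinite
vertex operator algebra of CFT type. We give a short proof of Huang's
theorem that the matrix $S$ of the transformation $\tau\mapsto-1/\tau$
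diagonalizes the fusion rules of $V$, with the eigenvalues given by
braiding and fusing coefficients. The main inputs are the two theories
needed to state the theorem: the braided tensor category of $V$-modules
and Zhu's theory of one-point trace functions. The genus-one theory of
intertwining operators is replaced by two lemmas about an ordinary
differential equation, both proved here. We deduce the Verlinde formula,
the formula for $S$, the symmetry of $S$, and the rigidity and modularity
of the category of $V$-modules.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Verlinde \cite{V} proposed to act on the characters of a rational
conformal field theory by creating a pair of conjugate fields, carrying
one of them around a cycle of the torus, and annihilating the pair. For
one cycle this operation should be diagonal, and for the other it should
be given by the fusion rules. Since $\tau\mapsto-1/\tau$ exchanges the
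cycles, its matrix $S$ should diagonalize the fusion rules. Moore and
Seiberg \cite{MS} derived this from the axioms of rational conformal
field theory.

For vertex operator algebras the conjecture is a theorem of Huang,
announced as Theorem 2.1 of \cite{H5} and proved in \cite{H6}. Besides
the genus-zero theory \cite{HL,H1,H3}, that proof uses the genus-one
theory of intertwining operators built in \cite{H4}. This consists of
recursion formulas for traces of products of intertwining operators,
differential equations in the insertion points and in $\tau$,
convergence and duality theorems, and a modular invariance theorem for
such traces. The proof then establishes two Moore--Seiberg formulas,
using an $S_3$-action on intertwining operators and a number of
identities for fusing matrices.

The closest later works are those of Miyamoto \cite{Mi},
Carnahan--Miyamoto \cite{CM} and McRae \cite{Mc1}, who adapted the method
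to algebras not known to be rational. They too use the analytic theory
of \cite{H4}. Rigidity of the module category, first proved in
\cite{H7}, now has a short categorical proof by Etingof and Penneys
\cite{EP}, extended to the nonsemisimple case in \cite{Mc2}. That argument
does not involve $S$. Damiolini and Woike \cite{DW} obtain a modular
fusion category from the theory of conformal blocks in all genera.

In this paper we prove Huang's theorem from the genus-zero theory and
Zhu's results on one-point functions \cite{Z,DLM}. These define the
quantities in the statement, and we quote them without proof. We also
quote the $C_2$-cofiniteness of irreducible modules and a formal
change-of-variable formula. Nothing about traces of intertwining
operators is assumed.

There are two simplifications. First, we start from a series in $z$ whose
coefficients are Zhu's one-point functions. The Jacobi identity turns one
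of Zhu's identities into a differential equation in $z$ for this series.
That equation carries convergence from one corner of the period
rectangle into the interior, and from there to the two adjacent corners.
So we need no recursion for traces of products, no equation in $\tau$,
and no modular invariance beyond Zhu's. Second, we define Verlinde's
operation as a partially defined linear operator on the dual space of
$V$, without reference to a torus. Its compatibility with
$\tau\mapsto-1/\tau$ is then a rescaling, and its values on the two cycles
are read off without the $S_3$-action or identities for fusing matrices.

The strategy of comparing two cycles remains that of Verlinde,
Moore--Seiberg and Huang. Reduction modulo $C_2$ by means of the
$\wp$-function is due to Zhu. Elliptic differential equations for
two-point functions, with regular singular points, were obtained from
trace recursions in \cite{H4}. Applying one-point modular invariance in
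the vacuum channel, and computing with morphisms instead of matrices,
are ideas found in \cite{Mi,CM,Mc1}.

Section 1 states the results that we quote. Section 2 proves the two
analytic lemmas. Section 3 proves the Verlinde conjecture and its
consequences, and Section 4 treats rigidity and modularity.

\section{Tensor products, fusing and braiding coefficients and
trace functions}

Throughout, $V$ is a simple vertex operator algebra of central charge
$\mathbf{c}$ satisfying the hypotheses of \cite[Theorem 2.1]{H5}:
\begin{enumerate}
\item $V$ has no negative weights, $V_{(0)}=\C\mathbf{1}$, and
$V'\cong V$ as $V$-modules.
\item All $\N$-gradable weak $V$-modules are completely reducible.
\item $\dim V/C_2(V)<\infty$.
\end{enumerate}
Here $W'$ is the contragredient of a module $W$, and $C_2(W)$ is the span
of the $v_{-2}w$ with $v\in V$, $w\in W$.

The set $\A$ of classes of irreducible modules is finite, and their
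weights are rational \cite{AM,DLM}. Fix a common denominator $D$ of all
weights. For $a\in\A$, let $W^a$ be a representative, $h_a$ its lowest
weight, $\theta_a=e^{2\pi ih_a}$, and $a'$ the class of $(W^a)'$. The
class of $V$ is $e$. By \cite{ABD},
\begin{equation}\label{c2}
\dim W^a/C_2(W^a)<\infty .
\end{equation}
The fusion rules satisfy $N_{ab}^c=N_{ba}^c$, $N_{ae}^c=\delta_a^c$ and
$N_{ab}^e=\delta_b^{a'}$ \cite{FHL,HL}. We put
$\mathcal{N}(a)=(N_{ab}^c)_{b,c\in\A}$. Lower indices label rows.
Powers of complex numbers are principal unless otherwise indicated.

\paragraph{The tensor category.}
By \cite{HL,H1,H3}, the $V$-modules form a semisimple braided tensor
category with unit $V$, described as follows. For modules $X_1,X_2$ there
is an intertwining operator $\Y$ of type
$\binom{X_1\bt X_2}{X_1\;X_2}$, natural in $X_1$ and $X_2$, whose
coefficients span $X_1\bt X_2$. The map $f\mapsto\Y_f=f\circ\Y$
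identifies module maps $X_1\bt X_2\to X_3$ with intertwining operators of
type $\binom{X_3}{X_1\,X_2}$. The unit isomorphisms correspond to
$Y(v,z)w$ and $e^{zL(-1)}Y(v,-z)w$. We suppress unit and associativity
isomorphisms, as the coherence theorem permits.

Matrix coefficients of products and of iterates of intertwining
operators converge absolutely for $|z_1|>|z_2|>0$ and for
$|z_2|>|z_1-z_2|>0$, respectively. For real $z_1>z_2>z_1-z_2>0$,
\begin{equation}\label{assoc}
\Y_f(w_1,z_1)\Y_g(w_2,z_2)
=\Y_{f(1\bt g)}(\Y(w_1,z_1-z_2)w_2,z_2).
\end{equation}
The braiding is given by
\begin{equation}\label{braid}
\R_{X_1,X_2}\Y(w_1,z)w_2=e^{zL(-1)}\Y(w_2,e^{\pi i}z)w_1 .
\end{equation}
Thus $\mu_{X_1,X_2}=\R_{X_2,X_1}\R_{X_1,X_2}$ replaces $z$ by
$e^{2\pi i}z$, and $\theta=e^{2\pi iL(0)}$ satisfies
\begin{equation}\label{balance}
\theta_{X_1\bt X_2}=\mu_{X_1,X_2}(\theta_{X_1}\bt\theta_{X_2}).
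\end{equation}

\paragraph{The two coefficients.}
Let $W=W^a$ and $M=W^b$. We keep $W'$ distinct from $W$ even when $a'=a$.
In the notation of \cite{H5}, the operators $\Y_{ea;1}^a$ and
$\Y_{ae;1}^a$ correspond to the unit isomorphisms, and $\Y_{a'a;1}^e$ and
$\Y_{aa';1}^e$ correspond to nonzero maps
$$\epsilon:W'\bt W\to V,\qquad
\bar\epsilon=\theta_a\,\epsilon\,\R_{W,W'}:W\bt W'\to V .$$
The formula for $\bar\epsilon$ is the normalization
$\Y_{aa';1}^e=\sigma_{12}(\Y_{a'a;1}^e)$ of \cite{H5}. The scale of
$\epsilon$ will not matter. Since $V$ occurs once in each of these tensor
products, there are unique module maps $\iota:V\to W\bt W'$ and
$\iota':V\to W'\bt W$ with $\bar\epsilon\iota=\epsilon\iota'=1_V$. By
uniqueness,
\begin{equation}\label{iota}
\iota'=\theta_a\R_{W,W'}\,\iota .
\end{equation}

The matrix $F$ expands products in a basis of iterates. The matrix
$(B^{(-1)})^2$ gives the monodromy of products under
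$\log(z_1-z_2)\mapsto\log(z_1-z_2)-2\pi i$. The theorem involves the
entries
\begin{align*}
F_a&=F(\Y_{ae;1}^a\otimes\Y_{a'a;1}^e;\ \Y_{ea;1}^a\otimes\Y_{aa';1}^e),\\
\beta_{ab}&=(B^{(-1)})^2(\Y_{be;1}^b\otimes\Y_{a'a;1}^e;\
\Y_{be;1}^b\otimes\Y_{a'a;1}^e).
\end{align*}
By \eqref{assoc}, $F_a$ is the coefficient of $\bar\epsilon\bt1_W$ in
$1_W\bt\epsilon$, and $\beta_{ab}$ is the coefficient of $1_M\bt\epsilon$
in $(1_M\bt\epsilon)(\mu_{M,W'}^{-1}\bt1_W)$. Composition with
$\iota\bt1_W$, respectively $1_M\bt\iota'$, kills the other basis
elements. Hence
\begin{align}
F_a1_W&=(1_W\bt\epsilon)(\iota\bt1_W),\label{F}\\
\beta_{ab}1_M&=(1_M\bt\epsilon)(\mu_{M,W'}^{-1}\bt1_W)(1_M\bt\iota')
\nonumber\\
&=(\epsilon\bt1_M)(1_{W'}\bt\mu_{W,M})(\iota'\bt1_M).\label{beta}
\end{align}
The last equality follows from the naturality of $\R$, because the
hexagon axioms give
$1_{W'}\bt\mu_{W,M}=\R_{M,W'\bt W}(\mu_{M,W'}^{-1}\bt1_W)\R_{W'\bt W,M}$.
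Note that $\beta_{ae}=1$.

\paragraph{Trace functions.}
Let $U=\exp(\sum_{j\ge1}\alpha_jL(j))$, where the $\alpha_j$ are defined
by $\exp(\sum_{j\ge1}\alpha_jz^{j+1}\frac{d}{dz})z=e^z-1$. This operator
commutes with module maps. It satisfies the formal change-of-variable
identities
\begin{equation}\label{U}
\begin{gathered}
U\Y(w,z)=\Y(e^{zL(0)}Uw,e^z-1)U,\\
UL(-1)=(L(-1)+L(0))U
\end{gathered}
\end{equation}
(see \cite{H2} and \cite[Section 1]{H4}; we use nothing else from
\cite{H4}). For any modules $X,M$, any module map $k:X\bt M\to M$ and
$w\in X$, define the formal series
$$\chi_k(w)=\tr_M\Y_k(Uw,1)q^{L(0)}.$$
For every module map $j$ into $X$ we have
\begin{equation}\label{natural}
\chi_k\circ j=\chi_{k(j\bt1)},\qquad \chi_k\circ L(-1)=0.
\end{equation}
The second identity holds because
$\Y_k(UL(-1)w,1)=[L(0),\Y_k(Uw,1)]$. When $X=V$ and $k$ is the unit
isomorphism we write $\chi_M$, and we put $\chi_b=\chi_{W^b}$.

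Let $q=e^{2\pi i\tau}$. The Weierstrass function of the lattice
$2\pi i(\Z+\Z\tau)$ is
\begin{align*}
\wp(z)&=z^{-2}+\sum_{k\ge2}(2k-1)E_{2k}(q)z^{2k-2}\\
&=\frac1{12}+\sum_{n\in\Z}\frac{q^ne^z}{(1-q^ne^z)^2}
-2\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}.
\end{align*}
It is holomorphic in $(z,q)$ for $|q|<e^{-|\re z|}$, including $q=0$,
apart from double poles at $z\in2\pi i\Z$. The $E_{2k}$ belong to the
ring $\mathcal{O}$ of holomorphic functions on $|q|<1$. For $v\in V$ put
$$v_\wp=\res_t\wp(t)Y(v,t)=v_{-2}+\sum_{k\ge2}(2k-1)E_{2k}v_{2k-2}.$$

\begin{thm}[\cite{Z}; see also \cite{DLM}]\label{zhu}
For $b\in\A$ and $u,v\in V$, we have $\chi_b(u)\in q^{h_b}\mathcal{O}$ and
\begin{equation}\label{zhu-id}
\chi_b(v_\wp u)=0 .
\end{equation}
The functions $Z_b^\tau(u)=e^{-2\pi i\tau\mathbf{c}/24}\chi_b(u)$ of
$(u,\tau)$, for $b\in\A$, are linearly independent. There is a constant
matrix $S$ such that
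\begin{equation}\label{S}
Z_d^{-1/\tau}\circ(-1/\tau)^{L(0)}=\sum_{b\in\A}S_d^bZ_b^\tau
\qquad(d\in\A).
\end{equation}
\end{thm}

The sign in $(-1/\tau)^{L(0)}$ is that of \cite{H5}. The operator $U$ is
not displayed there; it fixes primary vectors and converts $L(0)$ into
Zhu's $L[0]$. We also recall the standard relation
\begin{equation}\label{S2}
(S^2)_b^c=\delta_{b'}^c,\qquad\text{so that}\quad(S^{-1})_b^c=S_b^{c'}.
\end{equation}
Indeed, applying \eqref{S} twice gives
$Z_b^\tau\circ(-1)^{L(0)}=\sum_c(S^2)_b^cZ_c^\tau$. On $V$ we have
$U(-1)^{L(0)}=e^{L(1)}(-1)^{L(0)}U$, since both sides represent the
coordinate change $z\mapsto e^{-z}-1$. The definition of the
contragredient module then gives $Z_b^\tau\circ(-1)^{L(0)}=Z_{b'}^\tau$.

\section{Convergence of two-point functions}

Let $f:X_1\bt\tilde M\to M$ and $g:X_2\bt M\to\tilde M$ be any module
maps, and let $\pi_n$ denote the projection to weight $n$. For
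$w_1\in X_1$ and $w_2\in X_2$ put
$$t_{m,n}=\tr_{M_{(m)}}\pi_m\Y_f(Uw_1,1)\pi_n\Y_g(Uw_2,1),$$
and consider the formal double series
\begin{align*}
G_{f,g}(w_1,w_2;z)&=\sum_{m,n}t_{m,n}e^{(m-n)z}q^m,\\
H_{f,g}(w_1,w_2;z)&=\chi_{f(1\bt g)}(\Y(w_1,z)w_2).
\end{align*}
The first is a series in $e^{z/D}$ and $q^{1/D}$, the second in $z^{1/D}$
and $q^{1/D}$. We say that $G$ {\it converges} if, for every $\ell>0$, it
converges absolutely when $q=e^{-\ell}$ and $0<\re z<\ell$. We say that
$H$ {\it converges} if, for every such $q$, it converges absolutely for
all small $z\ne0$.

An {\it elliptic system} is an equation $\partial_zh=A(z,q)h$, where the
entries of the square matrix $A$ are $\C$-linear combinations of $1$, the
$E_{2k}$ and the derivatives $\wp^{(k)}(z)$, $k\ge0$.

\begin{lemma}\label{transfer}
Let $G$ and $H$ be the vectors obtained by evaluating $G_{f,g}$ and
$H_{f,g}$ on a finite list of pairs $(w_1,w_2)$. Suppose that one of them
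converges and satisfies an elliptic system. Then the other converges and
satisfies the same system, and $G=H$ for small $z$ with $\re z>0$.
\end{lemma}

\begin{proof}
We first compare coefficients of $q^m$, which involves only genus zero
(cf.\ \cite[Proposition 1.4]{H4}). By $L(0)$-conjugation, the coefficient
in $G$ is
$$\tr_{M_{(m)}}\pi_m\Y_f(e^{zL(0)}Uw_1,e^z)\Y_g(Uw_2,1).$$
It converges absolutely for $\re z>0$, as $M_{(m)}$ is
finite-dimensional. By \eqref{U}, the coefficient in $H$ is the expansion
in powers of $z$ of
$$\tr_{M_{(m)}}\pi_m\Y_{f(1\bt g)}(\Y(e^{zL(0)}Uw_1,e^z-1)Uw_2,1).$$
It converges for $0<|z|<\log2$, because $0<|e^z-1|<1$ there. By
\eqref{assoc}, the two coefficients agree for $0<z<\log2$.

Fix $\ell_0>0$. Associate with $G$ the strip $0<\re z<\ell_0$ and the
variable $\zeta=e^{z/D}$. Associate with $H$ the universal cover of
$0<|z|<\min(\ell_0,\log2)$ and the variable $\zeta=z^{1/D}$. Let $\Omega$
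and $\zeta$ be the domain and variable of the series whose convergence is
to be proved.

For small $z_0>0$, the sum $h$ of the convergent series is holomorphic in
$(z,q^{1/D})$ for $z$ near $z_0$ and $0<|q|<e^{-\ell_0}$. It satisfies
the system for real $q$, hence for all these $q$. The domain $\Omega$ is
simply connected and $A$ is holomorphic on
$\Omega\times\{|q|<e^{-\ell_0}\}$. By the existence theorem for linear
differential equations with a holomorphic parameter, $h$ extends
holomorphically to all $z\in\Omega$, for the same $q$.

The Laurent coefficients of $h$ in $q^{1/D}$ agree near $z_0$ with the
coefficients of the other series, so they agree on $\Omega$. In
particular they are single-valued functions of $\zeta$. Thus $h$ is a
holomorphic function of $(\zeta,q^{1/D})$ on a product of two annuli, and
the other series is its Laurent expansion. That series therefore
converges absolutely to $h$. Since $\ell_0$ is arbitrary, the lemma
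follows.
\end{proof}

Now let $W=W^a$ and $M=W^b$ again. For $w'\in W'$ and $w\in W$ put
$$\Phi(w'\otimes w)=\chi_b(\Y_\epsilon(w',z)w)
\in q^{h_b}z^{-2h_a}\mathcal{O}((z)).$$
This is $H_{f,g}(w',w;z)$ for
\begin{equation}\label{fg}
\tilde M=W\bt M,\qquad f=\epsilon\bt1_M,\qquad g=1_{\tilde M}.
\end{equation}

\begin{lemma}\label{ode}
Let $K$ be sufficiently large, and let $p_1,\dots,p_s$ be a basis of the
part of $W'\otimes W$ of weight at most $K$, consisting of tensor
products of homogeneous vectors. Then the vector $(\Phi(p_j))_j$
converges and satisfies an elliptic system.
\end{lemma}

\begin{proof}
For $P(t)=t^n$ or $(t-z)^n$ with $n\in\Z$, the Jacobi identity says
\begin{align*}
\res_tP(t)Y(v,t)\Y_\epsilon(w',z)w
={}&\res_tP(t)\Y_\epsilon(w',z)Y(v,t)w\\
&+\res_tP(z+t)\Y_\epsilon(Y(v,t)w',z)w .
\end{align*}
Here $P$ is expanded in nonnegative powers of $z$ on the left and of $t$
on the right. By the grading of $V$, the coefficient of a given power of
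$z$ in each term vanishes for large $n$. So we may take $P(t)=\wp(t)$ or
$P(t)=\wp(t-z)$. The operator acting on $\Y_\epsilon(w',z)w$ on the left
is then $v_\wp$ or $(e^{zL(-1)}v)_\wp$. In both cases $\chi_b$ kills the
left side, by \eqref{zhu-id}. We obtain
\begin{equation}\label{ward}
\begin{aligned}
\Phi(w'\otimes v_\wp w)
&=-\sum_{n\ge0}\frac{\wp^{(n)}(z)}{n!}\,\Phi(v_nw'\otimes w),\\
\Phi(v_\wp w'\otimes w)
&=-\sum_{n\ge0}\frac{\wp^{(n)}(-z)}{n!}\,\Phi(w'\otimes v_nw).
\end{aligned}
\end{equation}
For homogeneous vectors, these finite sums express
$\Phi(w'\otimes v_{-2}w)$ and $\Phi(v_{-2}w'\otimes w)$ through values of
$\Phi$ in lower weights. A term in which the weight drops by $n+2$ has a
coefficient with a pole of order at most $n+2$ at $z=0$.

By \eqref{c2}, for large $K$ every homogeneous vector of weight greater
than $K$ lies in $C_2(W')\otimes W+W'\otimes C_2(W)$. Let $\Delta_j$ be
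the weight of $p_j$. We have
$\partial_z\Phi(p_j)=\Phi((L(-1)\otimes1)p_j)$, and the argument on the
right has weight $\Delta_j+1$. If this exceeds $K$, apply \eqref{ward}
once. In either case we get an elliptic system
$$\partial_z\Phi(p_j)=\sum_kA_{jk}\Phi(p_k)$$
of formal series, in which $z^{\Delta_j+1-\Delta_k}A_{jk}$ is holomorphic
at $z=0$.

Consequently the vector $\xi=\sum_{n\ge0}\xi_nz^n$ with entries
$q^{-h_b}z^{\Delta_j}\Phi(p_j)\in\mathcal{O}[[z]]$ satisfies
$z\partial_z\xi=Q\xi$, where $Q=\sum_{n\ge0}Q_nz^n$ is holomorphic near
$\{0\}\times\{|q|<1\}$. The usual estimate at a regular singular point
now applies. Fix $\rho<1$, use supremum norms on $|q|\le\rho$, and choose
$C,r>0$ with $\|Q_n\|\le Cr^{-n}$ for all $n$. From
$(n-Q_0)\xi_n=\sum_{k<n}Q_{n-k}\xi_k$ we get
$$\|\xi_n\|r^n\le\sum_{k<n}\|\xi_k\|r^k\qquad(n\ge2C).$$
Hence $\|\xi_n\|=O((2/r)^n)$. So $\xi$ is holomorphic for $|z|<r/2$,
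$|q|<\rho$, and its double power series converges absolutely there.
\end{proof}

\section{The Verlinde conjecture and its consequences}

The following is Theorem 2.1 of \cite{H5}.

\begin{thm}\label{main}
Let $V$ satisfy Conditions 1--3. For every $a\in\A$ we have $F_a\ne0$, and
$$\sum_{c,d\in\A}(S^{-1})_{b_1}^dN_{da}^cS_c^{b_2}
=\delta_{b_1}^{b_2}\,\frac{\beta_{ab_1}}{F_a}\qquad(b_1,b_2\in\A).$$
In particular, $S$ diagonalizes all the matrices $\mathcal{N}(a)$.
\end{thm}

Fix $W=W^a$. We first define Verlinde's operation. Let
$\lambda\in\C\setminus(-\infty,0]$ and let $\phi$ be a linear functional
on $V$. Suppose that there is a linear functional $\psi$ on $W\bt W'$
with the following property: for all $w'\in W'$ and $w\in W$, the series
$$\phi(\Y_\epsilon(w',z)w)\qquad\text{and}\qquad\psi(\Y(w,\lambda-z)w')$$
converge absolutely for small nonzero $z$ and $\lambda-z$, respectively,
and are analytic continuations of each other along the open segment from
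$0$ to $\lambda$. We then set
$$T_\lambda\phi=\psi\circ\iota .$$
The functional $\psi$ is unique, since a convergent series in
$(\lambda-z)^{1/D}$ determines its coefficients and the coefficients of
$\Y$ span $W\bt W'$. Hence $T_\lambda$ is a linear operator defined on a
subspace of the full dual $V^*$.

Intertwining operators satisfy
$\lambda^{L(0)}\Y(w_1,z)w_2=\Y(\lambda^{L(0)}w_1,\lambda z)\lambda^{L(0)}w_2$,
and $\iota$ commutes with $L(0)$. Replacing $\psi$ by
$\psi\circ\lambda^{L(0)}$ therefore shows that
\begin{equation}\label{scale}
T_1(\phi\circ\lambda^{L(0)})=(T_\lambda\phi)\circ\lambda^{L(0)}
\end{equation}
whenever $T_\lambda\phi$ is defined.

\begin{prop}\label{cycles}
Let $\ell>0$ and $b\in\A$, and evaluate the trace functions at
$q=e^{-\ell}$. Then $T_\ell\chi_b$ and $T_{-2\pi i}\chi_b$ are defined, and
\begin{align}
T_\ell\chi_b&=F_a\sum_{c\in\A}N_{ab}^c\chi_c,\label{horizontal}\\
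T_{-2\pi i}\chi_b&=\beta_{ab}\chi_b.\label{vertical}
\end{align}
\end{prop}

\begin{proof}
Take $M=W^b$ and $\tilde M,f,g$ as in \eqref{fg}, and put
$h(z)=G_{f,g}(w',w;z)$. By linearity we may assume that $w'\otimes w$ is
one of the $p_j$ of Lemma \ref{ode}. By Lemmas \ref{ode} and
\ref{transfer}, $h$ converges on the strip $0<\re z<\ell$, equals
$\chi_b(\Y_\epsilon(w',z)w)$ near $0$, and is a component of a solution
of an elliptic system $A$. The system is singular only on the lattice
$\ell\Z+2\pi i\Z$, so $h$ also extends analytically across the open
segment from $0$ to $-2\pi i$.

Cyclicity of the finite-dimensional traces $t_{m,n}$ gives, term by term,
$$h(\ell-x)=\sum_{m,n}t_{m,n}e^{(n-m)x}q^n=G_{g,f}(w,w';x).$$
A shift by $-2\pi i$ multiplies $t_{m,n}$ by $e^{2\pi i(n-m)}$. So, by
\eqref{balance},
$$h(x-2\pi i)=G_{f,\tilde g}(w',w;x),\qquad
\tilde g=\theta_b^{-1}\theta_{\tilde M}=\theta_a\mu_{W,M}.$$
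Thus $G_{g,f}$ and $G_{f,\tilde g}$ converge. Since $\ell$ and $2\pi i$
are periods of $A$, the corresponding vectors satisfy the elliptic
systems with matrices $-A(-x,q)$ and $A(x,q)$. Lemma \ref{transfer} now
gives, for small $x$ with $\re x>0$,
\begin{align}
h(\ell-x)&=\chi_{k_1}(\Y(w,x)w'),&
k_1&=1_W\bt\epsilon\bt1_M,\label{corner1}\\
h(x-2\pi i)&=\chi_{k_2}(\Y(w',x)w),&
k_2&=\theta_a(\epsilon\bt1_M)(1_{W'}\bt\mu_{W,M}).\label{corner2}
\end{align}
Here $\chi_{k_1}$ is a trace over $\tilde M$ and $\chi_{k_2}$ is a trace
over $M$. These double series converge absolutely for all $w,w'$, and the
coefficients of $\Y$ span the tensor product. So $\chi_{k_1}$ and
$\chi_{k_2}$ are well-defined linear functionals at $q=e^{-\ell}$.

By \eqref{corner1}, $T_\ell\chi_b=\chi_{k_1}\circ\iota$. By \eqref{F},
$k_1(\iota\bt1_{\tilde M})=F_a1_{\tilde M}$. Hence \eqref{natural} gives
$T_\ell\chi_b=F_a\chi_{W\bt M}$, which is \eqref{horizontal}.

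By continuity, the expansions of $h$ at $0$ and at $-2\pi i$ remain valid
on the segment joining these points. For $z$ on this segment,
$y=-2\pi i-z$ has argument $-\pi/2$ and $x=z+2\pi i$ has argument
$\pi/2$, so $x=e^{\pi i}y$. Since $\chi_{k_2}\circ L(-1)=0$, equations
\eqref{corner2} and \eqref{braid} give
$h(z)=\chi_{k_2}(\R_{W,W'}\Y(w,y)w')$ for small $y$. By \eqref{iota},
\eqref{natural} and \eqref{beta},
$$T_{-2\pi i}\chi_b=\chi_{k_2}\circ\R_{W,W'}\,\iota
=\theta_a^{-1}\chi_{k_2}\circ\iota'=\beta_{ab}\chi_b ,$$
which is \eqref{vertical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau=it$ with $t>0$. The value of $q$ at $-1/\tau$ is $e^{-\ell}$,
where $\ell=2\pi/t=(-2\pi i)(-1/\tau)$. Composing \eqref{S} with
$(-2\pi i)^{L(0)}$ gives
\begin{equation}\label{rotate}
Z_d^{-1/\tau}\circ\ell^{L(0)}=\sum_bS_d^b\,Z_b^\tau\circ(-2\pi i)^{L(0)}.
\end{equation}
Apply $T_1$ to both sides. The $Z_b$ differ from the $\chi_b$ by a common
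scalar, so \eqref{scale} and Proposition \ref{cycles} give
$$F_a\sum_cN_{ad}^c\,Z_c^{-1/\tau}\circ\ell^{L(0)}
=\sum_bS_d^b\beta_{ab}\,Z_b^\tau\circ(-2\pi i)^{L(0)}.$$
Substitute \eqref{rotate} on the left. The $Z_b^\tau$ are holomorphic in
$\tau$, so they remain linearly independent as functions on the imaginary
axis. Therefore
\begin{equation}\label{key}
F_a\sum_cN_{ad}^cS_c^b=S_d^b\beta_{ab}\qquad(b,d\in\A).
\end{equation}
Take $b=e$. Then $\beta_{ae}=1$, and some $S_d^e$ is nonzero because $S$
is invertible. Hence $F_a\ne0$, and \eqref{key} says that
$S^{-1}\mathcal{N}(a)S$ is diagonal with entries $\beta_{ab}/F_a$.
\end{proof}

\begin{thm}\label{consequences}
The matrix $S$ is symmetric, $S_e^b\ne0$ for all $b\in\A$, and
$$S_a^b=\frac{S_e^e\,\beta_{ab}}{F_aF_b},\qquad
N_{ad}^c=\sum_{b\in\A}\frac{S_a^bS_d^bS_b^{c'}}{S_e^b}.$$
\end{thm}

\begin{proof}
Let $\Lambda_a$ be the diagonal matrix with entries $\beta_{ab}/F_a$.
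Take row $e$ of $\mathcal{N}(a)S=S\Lambda_a$ and column $e$ of
$S^{-1}\mathcal{N}(a)=\Lambda_aS^{-1}$. With \eqref{S2}, these give
\begin{equation}\label{rowcol}
S_a^b=\frac{\beta_{ab}}{F_a}S_e^b,\qquad
S_b^a=\frac{\beta_{ab}}{F_a}S_b^e .
\end{equation}
No column of $S$ vanishes, so $S_e^b\ne0$. Setting $b=e$ gives
$S_a^e=S_e^a=S_e^e/F_a$ for all $a$. Substituting this back into
\eqref{rowcol} gives $S_a^b=S_b^a=S_e^e\beta_{ab}/(F_aF_b)$. Finally, the
entries of $\Lambda_a$ are $S_a^b/S_e^b$, so
$\mathcal{N}(a)=S\Lambda_aS^{-1}$ is the stated formula for $N_{ad}^c$.
\end{proof}

\section{Rigidity, nondegeneracy and modularity}

Theorem 3.1 of \cite{H5} assumes that no irreducible module other than
$V$ has nonzero vectors of weight $0$. This forces $V'\cong V$, so that
theorem is contained in the following one, proved in \cite{H7}. Our
deduction follows the outline in \cite{H5}.

\begin{thm}
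Under Conditions 1--3, the braided tensor category of $V$-modules, with
the twist $\theta=e^{2\pi iL(0)}$, is a modular tensor category.
\end{thm}

\begin{proof}
Let $W=W^a$ and $\mathrm{ev}=\epsilon/F_a$. By \eqref{F},
$(1_W\bt\mathrm{ev})(\iota\bt1_W)=1_W$. The other composite
$\kappa=(\mathrm{ev}\bt1_{W'})(1_{W'}\bt\iota)$ is a scalar, and
$$\mathrm{ev}\,(\kappa\bt1_W)
=(\mathrm{ev}\bt\mathrm{ev})(1_{W'}\bt\iota\bt1_W)=\mathrm{ev}.$$
So $\kappa=1$, and $(W',\mathrm{ev},\iota)$ is a dual of $W$. Duals pass
to finite direct sums, and in a braided category a dual on one side is
also a dual on the other. Hence the category is rigid. By
\eqref{balance} and $h_{a'}=h_a$, it is a ribbon category.

In a ribbon category, the evaluation and coevaluation on the other side
are $\theta_a\,\mathrm{ev}\,\R_{W,W'}$ and $\theta_a\R_{W,W'}\iota$ (see
\cite{T}). Here these are $\bar\epsilon/F_a$ and $\iota'$. Thus $W^a$ has
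categorical dimension $\bar\epsilon\iota/F_a=1/F_a$. By \eqref{beta}, the
partial trace of $\mu_{W^a,W^b}$ over $W^a$ is the scalar
$\beta_{ab}/F_a$. By Theorem \ref{consequences}, the full trace is
$$\frac{\beta_{ab}}{F_aF_b}=\frac{S_a^b}{S_e^e}.$$
Since $S$ is invertible, the braiding is nondegenerate.
\end{proof}

\end{document}
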